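\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\newtheorem{iproposition}[itheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{idefinition}[itheorem]{Definition}
\newtheorem{iexample}[itheorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ee}{\mathbf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}
\title{Equivariant stability conditions on varieties\\ with a torus action}
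\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Bridgeland stability conditions on the equivariant derived category of any smooth complex projective variety with a torus action, such that the characters of the torus act by prescribed real rotations. This is an equivariant counterpart of the existence theorem of C.~Li. For all real parameters, it solves the existence problem that underlies the equivariant noncommutative minimal model program of D.~Wu and N.~Zhang. Our stability conditions satisfy a mass--Hom bound. The main tool is a strengthening of Bridgeland's deformation theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $T$ be a complex algebraic torus with character lattice $M$, and let $X$ be a smooth complex $T$-variety. We write $D_T(X)$ for the bounded derived category of equivariant coherent sheaves. Every $m\in M$ defines a twist $E\mapsto E\tw m$ of this category. Our goal is to find stability conditions on which all twists act by rotations. Put $\ee(\theta)=\exp(\pi\sqrt{-1}\,\theta)$.

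\begin{idefinition}\label{def}
Let $\lambda\in\Hom(M,\R)$. A \emph{$\lambda$-stability condition} on $D_T(X)$ is a stability condition $(Z,\cP)$ in the sense of \cite[Definition 1.1]{Br} such that, for all $m\in M$,
$$Z(E\tw m)=\ee(\lambda(m))\,Z(E),\qquad \cP(\phi)\tw m=\cP(\phi+\lambda(m)).$$
\end{idefinition}

For $T=\Gm$ these are the equations of Toda's Gepner type stability conditions \cite{To} and of the $q$-stability conditions of Ikeda--Qiu \cite{IQ}. Wu and Zhang \cite{WZ} introduced them for arbitrary tori, with complex parameters, as the setting of an equivariant noncommutative minimal model program. Their program presupposes that such stability conditions exist. They construct them for projective spaces.

Li \cite{Li} proved that every smooth projective variety has a stability condition. Together with Polishchuk's invariance theorem \cite{Po}, this leads to the case $\lambda=0$. At the other extreme, if $\lambda$ is large on all normal weights of the fixed locus, one can glue along the weight decomposition in the manner of \cite{IQ}. Neither method reaches the values in between. The simplest example shows that new stable objects appear there.

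\begin{iexample}
Let $X=\operatorname{Spec}\mathbb C[x]$, where $x$ has character $-1$, and let $s=\lambda(1)>0$. Up to shift and twist, the indecomposable objects are $\cO$ and $\cO/x^k$. We may give $\cO$ the phase $0$. Then $\cO/x^k$ is stable exactly when $ks<1$, and its phase is $(1-ks)/2$. Gluing free modules accounts only for the range $s\ge1$.
\end{iexample}

In general we cannot list the stable objects. We construct instead a family of t-structures that predicts the phases only roughly, and then correct it.

\begin{iproposition}[cf. Proposition \ref{straight}]
Suppose that a decreasing family of bounded t-structures predicts the phases of a central charge with an error uniformly less than $1/2$, and that a support inequality holds. Then the family can be corrected to a stability condition with this central charge.
\end{iproposition}

Bridgeland's theorem \cite[Theorem 7.1]{Br} treats small errors and starts from a stability condition. We need errors close to $1/2$, since this is the cost of adjoining one variable of small weight. By adjoining variables one at a time, we obtain our key result.

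\begin{iproposition}[cf. Theorem \ref{cone}]
Each Bia{\l}ynicki-Birula stratum that $\lambda$ defines in a smooth projective $T$-variety carries a $\lambda$-stability condition on its whole equivariant derived category.
\end{iproposition}

We then glue the strata, giving each a much larger mass than the preceding ones.

\begin{itheorem}[cf. Theorem \ref{main}]
Let $X$ be a smooth projective $T$-variety. For every $\lambda\in\Hom(M,\R)$, the category $D_T(X)$ has a $\lambda$-stability condition with the following property. For each $A\in D^b(X)$ there is a constant $C_A$ such that
$$\sum_i\dim\Hom_X(A,E[i])\le C_A\,|Z(E)|\quad\text{for all semistable }E.$$
\end{itheorem}

The inequality is a mass--Hom bound in the sense of \cite{HLR}. It implies local finiteness and a support property for all equivariant Euler characteristics (Corollary \ref{support}). We do not treat non-real parameters, and we do not bound the range of characters occurring in a stable object. Nor do we construct the paths with quantum central charges that are proposed in \cite{WZ}.

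Several steps have earlier models. Liu \cite{Liu} added one curve at a time to a stability condition. The work closest to \S\ref{variables} is that of Aravena--Liu--Tevelev \cite{ALT}, who obtain Gepner type stability conditions for hypersurfaces by tensoring repeatedly with a quiver of type $A$. Our rough t-structures are variants of perverse and staggered ones \cite{BBD,AB,Ac}. The descent argument in \S\ref{descentsec} is in the spirit of \cite{Po}. The averaging in \S\ref{forgetsec} imitates the approximation of ranks over amenable groups \cite{El}. Subcategories of very small mass are studied in \cite{BPPW}.

The paper is arranged as follows. We fix the notation in \S1. In \S2 we collect the general tools, including the correction procedure. In \S3 we treat a single stratum. The main theorem is proved in \S4, and \S5 contains its consequences.

\section{Notation and Terminology}

We work over $\mathbb C$. Functors are derived, and limits, colimits and pushouts are homotopy ones. Varieties may be disconnected.

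\subsection{Notation on stability conditions}

For a stability condition $(Z,\cP)$ we use the standard notation $\cP(I)$ and $\phi^\pm$, and we write $\tau_{>\theta}$, $\tau_{\le\theta}$ for the truncations. A complex number \emph{has phase in} $I$ if it lies in $\R_{>0}\ee(I)$. Let $H^i_\theta$ be cohomology with respect to the heart $\cP(\theta,\theta+1]$. If $E$ has Harder--Narasimhan factors $E_j$, put
$$\ell_\theta(E)=\sum_j\bigl|\operatorname{Im}\ee(-\theta)Z(E_j)\bigr|=\sum_i\operatorname{Im}\ee(-\theta)Z(H^i_\theta E),\qquad \mathbf m(E)=\sum_j|Z(E_j)|.$$

A \emph{gauge} is a nonnegative function $\mu$ on objects, invariant under isomorphisms, shifts and twists, with $\mu(A)\le\mu(A\oplus B)$, and with $\mu(B)\le\mu(A)+\mu(C)$ for each triangle $A\to B\to C$. It is \emph{discrete} if it has a positive lower bound on nonzero objects. The long exact sequence shows that $\ell_\theta$ is subadditive on triangles. We have $\mathbf m=\frac\pi2\int_0^1\ell_\theta\,d\theta$, so the mass $\mathbf m$ of a $\lambda$-stability condition is a gauge (cf. \cite{Ik}). Also $\mathbf m\le\ell_\theta+\ell_{\theta-1/2}$.

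\begin{definition}
A \emph{scale} on a triangulated category $\cD$ is a decreasing family $(\cD_{>\theta})_{\theta\in\R}$ of aisles of bounded t-structures with $\cD_{>\theta+1}=\cD_{>\theta}[1]$. We put $\cD_{\le\theta}=\cD_{>\theta}^\perp$ and $\cD_{(a,b]}=\cD_{>a}\cap\cD_{\le b}$. The \emph{distance} $d$ between two scales is the infimum of the $\epsilon$ such that $\cD_{>\theta+\epsilon}\subset\cD'_{>\theta}\subset\cD_{>\theta-\epsilon}$ for all $\theta$.
\end{definition}

Every slicing defines a scale, and $d$ extends Bridgeland's distance.

\begin{lemma}[{\cite[Lemma 6.4]{Br}}]\label{unique}
Two stability conditions with the same central charge coincide if their distance is less than $1$.
\end{lemma}

\subsection{Notation on torus actions}

We fix $\lambda$. Let $T_0\subset T$ be the subtorus with character lattice $M/\ker\lambda$, and write $T=T_0\times T_1$. Suppose that $T_0$ acts trivially on a $T$-variety $F$. Then each equivariant complex on $F$ splits as $K=\bigoplus_{r\in\R}K_r$, where $T_0$ acts on $K_r$ by the character with $\lambda$-value $r$. We call $r$ the \emph{weight}. The \emph{heights} of $K$ are the numbers $r-i$ such that the cohomology sheaf $H^i(K_r)$ is nonzero. For a projective $T$-variety $Y$ we put
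$$\chi_\lambda(Y,E)=\sum_{i,r}(-1)^i\,\ee(r)\dim H^i(Y,E)_r.$$
If $Y$ is also smooth, we fix a split generator $G$ of $D^b(Y)$ and put $\|E\|=\sum_i\dim\Hom_Y(G,E[i])$, forgetting the action. This is a discrete gauge.

Let $Q_T(Y)$ be the unbounded equivariant quasi-coherent derived category of a smooth quasi-projective $Y$. It is compactly generated by $D_T(Y)$. Given a stability condition on $D_T(Y)$, each $\cP(>\theta)$ generates a t-structure on $Q_T(Y)$. It extends the given one, and its truncations commute with filtered colimits. For $K\in Q_T(Y)$ we put $\phi^+(K)=\inf\{\theta:\Hom(\cP(>\theta),K)=0\}$.

\begin{definition}
Let $F$ be a smooth projective $T$-variety on which $T_0$ acts trivially. A \emph{cone} over $F$ is an affine $T$-morphism $\pi:S\to F$ such that, locally on $F$, the $T_0$-algebra $\pi_*\cO_S$ is a polynomial algebra on finitely many generators of negative weights. Let $\iota:F\to S$ be the zero section. For $E\in D_T(S)$ we put $\|E\|=\|\iota^*E\|$. For $K\in Q_T(S)$ we let $h(K)$ be the supremum of the heights of $\pi_*K$.
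\end{definition}

Every $E\in D_T(S)$ has a \emph{weight filtration} with factors $\pi^*((\iota^*E)_r)$ (cf. \cite{HL}). Indeed, let $r$ be the largest weight of $\pi_*E$. Then $(\pi_*E)_r=(\iota^*E)_r$, and taking the mapping cone of $\pi^*((\pi_*E)_r)\to E$ removes this weight from $\iota^*E$. In particular $\iota^*E=0$ implies $E=0$. We shall consider the following property of a stability condition on a cone:
\begin{equation}\tag{H}
\text{there is }c\text{ such that }h(K)-c\le\phi^+(K)\le h(K)+c\text{ for all }K\in Q_T(S).
\end{equation}

\subsection{Notation on the strata}\label{strata}

Let $X$ be a smooth projective $T$-variety with a very ample equivariant line bundle $L$. Let $l_1<\dots<l_p$ be the weights of $L$ on $X^{T_0}$, and let $F_j\subset X^{T_0}$ be the locus where the weight is $l_j$. Choose a cocharacter of $T_0$ with the same signs as $\lambda$ on the normal characters of $X^{T_0}$. By \cite{BB}, $X$ is a disjoint union of cones $S_j\to F_j$, and the normal bundle of $S_j$ has negative weights along $F_j$. Replacing $\lambda$ by $-\lambda$ gives the opposite strata $S_j^-$. The strata $S_j$ and $S_j^-$ are transversal along $F_j$.

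The sections of $L|_{S_j}$ have weights $\le l_j$, and those of weight $l_j$ are pulled back from $F_j$. Hence $X_j=S_1\cup\dots\cup S_j$ is the common zero set of the sections of $L$ of weight $>l_j$. Likewise $X_j^-=S_j^-\cup\dots\cup S_p^-$ is the common zero set of the sections of weight $<l_j$. These closed sets satisfy
$$X_j\cap X_j^-=F_j,\qquad X_{j-1}\cap X_j^-=\emptyset.$$

An object on $X$, or on a cone, is \emph{$c$-close to $\theta$} if all heights of its restriction to the $T_0$-fixed locus lie in $[\theta-c,\theta+c]$.

\section{Foundational results}

\subsection{Preliminaries}

The first lemma is a standard argument (cf. \cite{Ro}).

\begin{lemma}\label{diagonal}
Let $Y$ be a smooth quasi-projective $T$-variety. There are equivariant vector bundles $A_i,B_i$ $(0\le i\le k)$ such that every $E\in Q_T(Y)$ is a direct summand of an iterated extension of the objects $R\Gamma(Y,A_i\otimes E)\otimes B_i[i]$. If $Y$ is projective, then:
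\begin{enumerate}
\item every gauge on $D_T(Y)$ is bounded by a multiple of $\|\cdot\|$;
\item if $E\in Q_T(Y)$ and $\|E\|<\infty$, then $E\in D_T(Y)$;
\item for every slicing $\cP$ of $D^b(Y)$ there is $c$ with $D^{\le-c}\subset\cP(>0)\subset D^{\le c}$, where $D^{\le0}$ is the standard aisle.
\end{enumerate}
\end{lemma}

\begin{proof}
Using an ample equivariant line bundle, resolve $\cO_\Delta$ by bundles $A_i\boxtimes B_i$. Since $Y$ is smooth, $\cO_\Delta$ is a direct summand of a long enough brutal truncation of this resolution. This proves the first claim.

If $Y$ is projective, then $\dim H^*(Y,A_i\otimes E)$ is bounded by a multiple of $\|E\|$, which gives (1) and (2). Suppose that $E$ is a sheaf, or that $E\in\cP(0,1]$. Then $H^*(Y,A_i\otimes E)$ lies in a fixed range of degrees; in the second case this follows by comparing phases and using Serre duality. Hence both the phases and the cohomological degrees of $E$ lie in a fixed range. This gives (3).
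\end{proof}

\begin{lemma}\label{estimate}
\begin{enumerate}
\item Let $A,B$ be equivariant perfect complexes on $X$ or on a cone. Suppose that, on each $F_j$ (resp. on $F$), all heights of $A$ exceed all heights of $B$. Then $\Hom(A,B)=0$.
\item Let $W$ be an equivariant vector bundle on a cone $S$, and let $c>0$. There are $c',C$ with the following property. If $A\in D_T(S)$ is $c$-close to $\theta$, then $H^*(S,W\otimes A)$ has heights $\le\theta+c'$, and its part of height $\ge\theta-c$ has dimension $\le C\|A\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual filtrations (cf. \cite{Te}). Filter $R\Gamma(X,E)$ by supports in the $X_j$, then by the order of the pole along $S_j$, and then by the powers of the ideal of $F_j$ in $S_j$. These filtrations are finite in each weight. We obtain
$$\dim H^i(X,E)_r\le\sum_j\dim H^{i-\operatorname{codim}S_j}(F_j,E|_{F_j}\otimes R_j)_r,$$
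where $R_j=\Sym(N_{F_j/S_j}^\vee\oplus N_{S_j/X})\otimes\det N_{S_j/X}$, and the codimension is taken on each component. The weights of $R_j$ are $\le0$, and its part of weight above any given bound is a vector bundle of finite rank. The same inequality holds on a cone, with a single term. For (1), apply it to $A^\vee\otimes B$. For (2), apply it to $W\otimes A$, and note that only a fixed finite part of $R_j$ contributes.
\end{proof}

The next theorem is our only input on the existence of stability conditions. It concerns the stability conditions on projective space with central charge $-\int e^{-\sqrt{-1}\omega H}\operatorname{ch}$, restricted to a subvariety $F$. An object on $F$ is semistable if and only if its direct image is.

\begin{theorem}[Li \cite{Li}, Li et al. \cite{LLL}]\label{input}
Let $F$ be a smooth projective variety with a very ample line bundle $\cO(1)$. There are a constant $\kappa$ and, for $\omega\gg0$, stability conditions $(Z_\omega,\cP_\omega)$ on $D^b(F)$ with the following properties.
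\begin{enumerate}
\item $Z_\omega$ is a linear combination of the functions $\chi(F,\cO(t)\otimes-)$, $t\in\Z$.
\item There is $C_\omega$ such that $\|E\|\le C_\omega|Z_\omega(E)|$ for all semistable $E$.
\item $|Z_\omega(E(1))-Z_\omega(E)|\le\kappa\omega^{-1}|Z_\omega(E)|$ for all semistable $E$.
\item $d(\cP_\omega,\cP_\omega\otimes\cO(1))\to0$ as $\omega\to\infty$.
\end{enumerate}
\end{theorem}

For the construction see \cite[Theorems 5.6 and 6.2]{LLL}. Item (2) is the mass--Hom bound \cite[Theorem 7.5]{LLL}, summed over the finitely many shifts allowed by Serre duality. Item (3) follows at once from the estimate $\max_i\omega^{n-i}|\operatorname{ch}_iE|\le C|Z_\omega(E)|$ for semistable objects on $\mathbb P^n$, where $C$ is independent of $\omega$. For this estimate and for (4), see \cite[Lemma 6.6]{LLL} and \cite[Proposition 4.3]{Ch}. By \cite[Theorem 3.5.1]{Po}, every connected algebraic group acting on $F$ preserves $\cP_\omega$.

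\subsection{Correcting a scale}

\begin{proposition}\label{straight}
Let $\cD$ be a triangulated category with a scale, a discrete gauge $\mu$ and a homomorphism $Z:K(\cD)\to\mathbb C$. Let $e\ge0$ and $\delta_0,C>0$, with $2e+\delta_0<1$. Assume that for $b-a\le\delta_0$ and all nonzero $E\in\cD_{(a,b]}$,
$$\mu(E)\le C|Z(E)|\qquad\text{and}\qquad Z(E)\text{ has phase in }[a-e,b+e].$$
Then there is a unique stability condition $(Z,\cP)$ at distance $\le e$ from the scale. Its semistable objects satisfy $\mu(E)\le C'|Z(E)|$, where $C'$ depends only on $C,e,\delta_0$.
\end{proposition}

If $Z$ and the scale transform under twists as in Definition \ref{def}, then uniqueness shows that $(Z,\cP)$ is a $\lambda$-stability condition.

We need some standard facts (cf. \cite[\S4]{Br}). Let $\cU[1]\subset\cU'\subset\cU$ be aisles. Then $\cW=\cU\cap\cU'^\perp$ is quasi-abelian, and its strict exact sequences are the triangles with all terms in $\cW$. By subobjects and quotients we mean strict ones. A morphism in $\cW$ factors as
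\begin{equation}\label{factor}
A\to A'\to B'\to B,\qquad\operatorname{Cone}(A'\to B')\in\cU'\cap\cU[1]^\perp,
\end{equation}
where $A'$ is a quotient of $A$ and the \emph{image} $B'$ is a subobject of $B$.

Suppose that $\cW$ has finite length, and let $\mathcal H$ be a class of its objects. Let $\mathcal T$ be the extension closure of the images of morphisms with source in $\mathcal H$, and put $\mathcal F=\mathcal H^\perp\cap\cW$. Then $(\mathcal T,\mathcal F)$ is a torsion pair. Indeed $A\to B'$ is an epimorphism, and we can split off images until none is left. Hence the extension closure of $\cU'$ and $\mathcal T$ is an aisle.

\begin{proof}[Proof of Proposition \ref{straight}]
Choose $\delta=1/q\le\delta_0$, with $q\in\Z$ and $e+8\delta<1/2$. By a \emph{ladder of error $\epsilon<1/2$} we mean a decreasing sequence of aisles $\cU_j$ of bounded t-structures with $\cU_{j+q}=\cU_j[1]$, together with \emph{centers} $c_j=c_0+j\delta$, subject to the following condition. The nonzero objects of the \emph{rung} $\cW_j=\cU_j\cap\cU_{j+1}^\perp$ have phase in $[c_j-\epsilon,c_j+\epsilon]$, and $\mu/|Z|$ is uniformly bounded on them. Here the phase of an object means that of its central charge.

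Each rung has finite length, since $\operatorname{Re}\ee(-c_j)Z$ is additive and has a positive lower bound on its nonzero objects. The aisles $\cD_{>j\delta}$ with centers $(j+\frac12)\delta$ form a ladder of error $e+\delta/2$.

\emph{Step 1. A ladder of error $\epsilon\ge\delta$ yields one of error $\epsilon-\delta/2$.}
Fix $j$, and rotate so that $c_j=0$. Let $\mathcal H$ consist of the objects of $\cW_j$ whose nonzero quotients all have phase $\ge\epsilon-\delta$. Let $(\mathcal T_j,\mathcal F_j)$ be the resulting torsion pair. If an object has phase $\ge\epsilon-\delta$, then a minimal nonzero subobject with this property lies in $\mathcal H$. So the nonzero objects of $\mathcal F_j$ have phase $<\epsilon-\delta$.

We claim that the nonzero objects of $\mathcal T_j$ have phase $\ge\delta-\epsilon$. It suffices to treat the image $B'$ of a nonzero morphism from some $A\in\mathcal H$. The mapping cone $D$ in \eqref{factor} is filtered by objects $D_k\in\cW_k$ with $j<k<j+q$. For $j<k\le j+q$ the octahedral axiom gives triangles
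$$A'\to N_k\to D_{\ge k},\qquad N_k\to B'\to D_{<k}.$$
The first shows that $N_k\in\cU_j$, and the second that $N_k\in\cU_{j+1}^\perp$. Also $N_k\ne0$, since our morphism factors through it. So $N_k$ has phase in $[-\epsilon,\epsilon]$.

We show by descending induction that this phase is at least
$$\gamma_k=\min(\epsilon-\delta,\ c_k-\epsilon).$$
This holds for $N_{j+q}=A'$. For $k<j+q$ we have $Z(N_k)=Z(N_{k+1})+Z(D_k)$. Since $\delta\le c_k\le1-\delta$ and $2\epsilon<1$, both $[\gamma_{k+1},\epsilon]$ and $[c_k-\epsilon,c_k+\epsilon]$ lie in $[\gamma_k,\gamma_k+1]$. So $Z(N_k)$ lies in the closed half plane with these phases. As $\gamma_k-1<-\epsilon$, the induction step follows. For $N_{j+1}=B'$ we obtain the claim.

Now undo the rotation, and let $\cU_j'$ be the extension closure of $\cU_{j+1}$ and $\mathcal T_j$. The new rung $\cW_j'$ consists of extensions of objects of $\mathcal T_j$ and $\mathcal F_{j+1}$. Both classes have phases in $[c_j+\delta-\epsilon,c_j+\epsilon]$. With centers $c_j+\delta/2$ we get a ladder of error $\epsilon-\delta/2$. The bound for $\mu/|Z|$ grows at most by the factor $1/\cos\pi\epsilon$.

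We attach the number $c_j-\delta/2$ to $\cU_j$. Then each application of Step 1 moves the aisles by at most $\delta/2$. After at most $2e/\delta$ applications the error is less than $\delta$, and the aisles have moved by at most $e$.

\emph{Step 2. Removing the remaining error.}
Fix $\theta$. A \emph{block} is the extension closure of a set of consecutive rungs whose centers lie within $5\delta$ of $\theta$ and include all centers within $\delta$ of $\theta$. It has finite length. Let $\mathcal H$ consist of its objects whose nonzero quotients all have phase $>\theta$. The mapping cone in \eqref{factor} is now built from rungs with phases in $(\theta,\theta+1)$. So the nonzero objects of $\mathcal T$ have phase $>\theta$. As before, those of $\mathcal F$ have phase $\le\theta$. Hence $\mathcal T=\mathcal H$, and $\mathcal F$ consists of the objects whose nonzero subobjects all have phase $\le\theta$. Let $\cD'_{>\theta}$ be the resulting aisle.

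This aisle does not depend on the block. To see this, compare a block with a larger one. An object of the class $\mathcal F$ of the larger block has no factor above the smaller block, because its top factor is a subobject. Its part in the smaller block is a subobject as well, and so lies in the class $\mathcal F$ there. The dual statement holds for $\mathcal T$. Thus both halves of one t-structure are contained in those of the other, and the two agree.

For $\theta<\theta'\le\theta+\delta$ we may use a common block. It follows that the $\cD'_{>\theta}$ form a scale, that nonzero objects of $\cD'_{(\theta,\theta']}$ have phase in $(\theta,\theta']$, and that they satisfy $\mu\le C'|Z|$. Since $\mu$ is discrete, truncations cut a given object into a bounded number of nonzero pieces. A piece of phase $\phi$ that cannot be cut further lies in
$$\cP(\phi)=\cD'_{\le\phi}\cap\bigcap_{\theta<\phi}\cD'_{>\theta}.$$
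So $(Z,\cP)$ is a stability condition, at distance at most $e+8\delta$ from the given scale. By Lemma \ref{unique} it does not depend on $\delta$. Hence the distance is at most $e$. The same lemma gives uniqueness.
\end{proof}

\subsection{Descent}\label{descentsec}

Let $f$ be one of the following morphisms of stacks:
\begin{itemize}
\item $[F/T_0]\to[F/T]$;
\item $[V/T]\to[S/T]$, for a smooth surjective equivariant map $V\to S$ of cones over $F$.
\end{itemize}
In both cases $f$ is affine and faithfully flat, and $f^*$ and $f_*$ preserve $h$. In the second case this holds because, locally on $F$, $\cO_V$ is a polynomial algebra over $\cO_S$ on generators of negative weights.

\begin{lemma}\label{descent}
Let $(Z,\cP)$ be a stability condition on the source of $f$ that satisfies \textup{(H)}. Assume that for all $K$, the fiber of $f^*f_*K\to K$ has $\phi^+\le\phi^+(K)$. Then $Z\circ f^*$ and the categories $\{E:f^*E\in\cP(\phi)\}$ form a stability condition on the target.
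\end{lemma}

\begin{proof}
Let $E$ be a bounded coherent complex on the target, and put $A=\tau_{>\theta}f^*E$. We construct a tower $\dots\to E_1\to E_0=E$ with compatible triangles
$$A\to f^*E_k\to J_k,\qquad\phi^+(J_k)\le\theta-k.$$
Given $E_k$, let $E_{k+1}$ be the fiber of $E_k\to f_*J_k$, and let $J_{k+1}[1]$ be the fiber of $f^*f_*J_k\to J_k$. The octahedral axiom gives a triangle $f^*E_{k+1}\to A\to J_{k+1}[1]$. Its second arrow vanishes by assumption, so $f^*E_{k+1}\cong A\oplus J_{k+1}$, as required.

Put $E_\infty=\lim E_k$. The condition $h\le t$ is closed under extensions, products and $[-1]$. So the mapping cone of $E_\infty\to E_k$ has $h\le\theta+c-k$, and its pullback has $\phi^+\le\theta+2c-k$. For $k\gg0$, the map $A\to f^*E_k$ therefore lifts uniquely to $f^*E_\infty$. The mapping cone of this lift has $\phi^+=-\infty$, so it is zero. Thus $f^*E_\infty\cong A$, and $E_\infty$ is bounded coherent by faithful flatness. Hence Harder--Narasimhan filtrations descend.

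It remains to show that $\Hom(E',E)=0$ when $f^*E'\in\cP(>\theta)$ and $A=0$. Since $\Hom(E',f_*J_k)=0$, every morphism $E'\to E$ lifts to all $E_k$. But $h(E_k)=h(J_k)\to-\infty$. By the weight filtration, $E'$ has no nonzero morphisms to objects with $h\ll0$.
\end{proof}

\section{Stability conditions on cones}

In this section $S$ is a cone over $F$. We fix a very ample equivariant line bundle $\cO(1)$ of weight zero on $F$. Our aim is the following result.

\begin{theorem}\label{cone}
Suppose that we are given finitely many equivariant vector bundles $W$ on $S$ with negative weights along $F$. Then $D_T(S)$ has a $\lambda$-stability condition such that, for some constants $C,c,\alpha>0$:
\begin{enumerate}
\item $Z$ is a linear combination of the functions $\chi_\lambda(F,\cO(t)\otimes\iota^*-)$;
\item every semistable $E$ of phase $\phi$ is $c$-close to $\phi$ and satisfies $\|E\|\le C|Z(E)|$;
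\item $\phi^+(W\otimes E)\le\phi^+(E)-\alpha$ for each given $W$ and all $E\in D_T(S)$.
\end{enumerate}
\end{theorem}

Choose $0<\alpha\le1/2$ such that the nonzero weights of $\pi_*\cO_S$ and the weights of the $\iota^*W$ are all $\le-2\alpha$.

\subsection{Reduction to a split cone}

Let $N$ be the normal bundle of $F$ in $S$. Choose $d_0$ such that $N(d_0)$ is globally generated and $H^1(F,N(jd_0))=0$ for all $j\ge1$. Then $N^\vee$ is an equivariant subbundle of $L_1\oplus\dots\oplus L_n$, where $L_k=\cO(d_0)\tw{m_k}$ and $\lambda(m_k)\le-2\alpha$. Put
$$V_k=\operatorname{Spec}_F\Sym(L_1\oplus\dots\oplus L_k),\qquad V=V_n.$$

\begin{lemma}
There is a smooth surjective equivariant map $f:V\to S$ over $F$.
\end{lemma}

\begin{proof}
The inclusion of $N^\vee$ defines $f$ to first order along $F$. The obstructions to higher orders lie in the groups $H^1(F,N\otimes\Sym^j\bigoplus L_k)$, which vanish. The extensions can be chosen equivariantly, and they stabilize in each weight. The resulting map is smooth along $F$. A stable open subset of a cone that contains $F$ is the whole cone. So $f$ is smooth and surjective.
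\end{proof}

We first produce a stability condition on $V_0=F$.

\begin{lemma}\label{base}
For $\omega\gg0$ there is a $\lambda$-stability condition on $D_T(F)$ with \textup{(H)}, given by
$$Z_F(E)=\sum_r\ee(r)Z_\omega(E_r),\qquad\cP_F(\phi)=\{E:E_r\in\cP_\omega(\phi-r)\text{ for all }r\}.$$
\end{lemma}

\begin{proof}
The formulas define a stability condition on $D_{T_0}(F)$, which is a direct sum of copies of $D^b(F)$. It satisfies (H) by Lemma \ref{diagonal}(3). We check the assumption of Lemma \ref{descent}.

Let $\mathrm{act},\mathrm{pr}:T_1\times F\to F$ be the action and the projection, and let $I$ be the ideal of $1\in T_1$. The fiber of the counit at $K$ is $\mathrm{pr}_*(I\otimes\mathrm{act}^*K)$. By passing to colimits, we may assume that $K\in\cP_\omega(\le\theta)$. Let $A\in\cP_\omega(>\theta)$. The complexes $R\Hom(A,t^*K)$ are the fibers of a perfect complex $\mathcal K$ on $T_1$. They lie in degrees $\ge1$, since $T_1$ preserves $\cP_\omega$. Hence $H^0(T_1,I\otimes\mathcal K)=0$, which is the required vanishing.

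So the stability condition descends to $D_T(F)$. Lemma \ref{diagonal}(3) gives (H) there as well.
\end{proof}

\subsection{Adjoining the variables}\label{variables}

Let $T'=T\times\Gm^n$ act on the $V_k$, where the $k$-th new factor gives $L_k$ degree one and acts trivially on $F$ and the other summands. We extend $\lambda$ by zero to $M\oplus\Z^n$. Lemma \ref{base} applies to $T'$, and we denote its mass function by $\mathbf m_F$.

\begin{lemma}\label{multi}
For $\omega\gg0$, each $D_{T'}(V_k)$ has a $\lambda$-stability condition $(Z_F\circ\iota^*,\cP_k)$ with \textup{(H)} such that:
\begin{enumerate}
\item $\mathbf m_F(\iota^*E)\le C_k|Z(E)|$ for semistable $E$, with $C_k$ independent of $\omega$;
\item $\eta_k:=d(\cP_k,\cP_k\otimes\cO(1))\to0$ as $\omega\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=0$ follows from Lemma \ref{base} and Theorem \ref{input}. We pass from $k$ to $k+1$. By (2) we may assume that tensoring with $L_{k+1}$ lowers $\phi^+$ by at least $\alpha$. Let $v:V_{k+1}\to V_k$ be the projection and $u$ its zero section. We use an upper index for the degree with respect to the $(k+1)$-st new factor. For $E\in D_{T'}(V_{k+1})$ there are triangles in $D_{T'}(V_k)$
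\begin{equation}\label{koszul}
(v_*E)^{j-1}\otimes L_{k+1}\to(v_*E)^j\to(u^*E)^j.
\end{equation}

Let $\cD_{>\theta}$ be the extension closure of $v^*\cP_k(>\theta)$. Its right orthogonal consists of the $E$ such that $(v_*E)^j\in\cP_k(\le\theta)$ for all $j$. To truncate $E$, suppose that $u^*E$ has degrees in $[j_0,j_1]$. For $j=j_0,\dots,j_1$ in turn, replace $E$ by the mapping cone of $v^*\tau_{>\theta}((v_*E)^j)\to E$. This corrects degree $j$ and leaves the lower degrees unchanged. At the end, \eqref{koszul} gives $(v_*E)^j\cong(v_*E)^{j-1}\otimes L_{k+1}$ for $j>j_1$, so these degrees are correct as well.

Every $E$ is an iterated extension of the $v^*((u^*E)^j)$, and $v^*\cP_k(a,b]\subset\cD_{(a,b]}$. So we have a scale.

If $E\in\cD_{(a,b]}$, then \eqref{koszul} shows that
$$u^*E\in\cP_k(a,\,b+1-\alpha].$$
After shifting the index of the scale by $e=(1-\alpha)/2$, we can apply Proposition \ref{straight}. We use this $e$, $\delta_0=\alpha/2$, the gauge $\mathbf m_F\circ\iota^*$, and $C=C_k/\sin(\pi\alpha/4)$. This gives $\cP_{k+1}$ and (1). Property (H) follows from $h(v_*K)=h(K)$ and the description of the right orthogonals.

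For (2), put $Z'(E)=Z(E(1))$. Theorem \ref{input}(3) and (1) give $|Z'(E)-Z(E)|\le\kappa C_{k+1}\omega^{-1}|Z(E)|$ for semistable $E$. By Proposition \ref{straight} there is a stability condition $(Z',\cP')$ with $d(\cP',\cP_{k+1})=O(1/\omega)$. The slicing $\cP_{k+1}\otimes\cO(-1)$ has the same central charge $Z'$. Its distance from $\cP'$ is at most $2e+\eta_k+O(1/\omega)$, which is less than $1$. So it equals $\cP'$ by Lemma \ref{unique}.
\end{proof}

\subsection{Forgetting the extra gradings}\label{forgetsec}

\begin{lemma}\label{coherent}
If $K\in Q_T(V)$ satisfies $h(K)<\infty$ and $\|\iota^*K\|<\infty$, then $K\in D_T(V)$.
\end{lemma}

\begin{proof}
By Lemma \ref{diagonal}(2), $\iota^*K$ is bounded coherent. Suppose that its weights are $\le w$. We claim that the same holds for $K^{(k)}=\pi_*(K|_{V_k})$ for all $k$. Each $K^{(k)}$ has heights bounded above. If the claim holds for $k-1$, then $K^{(k)}\otimes L_k\to K^{(k)}$ is an isomorphism in all weights $>w$. A nonzero cohomology sheaf of weight $>w$ would thus recur in the same degree with arbitrarily large weights, which is impossible.

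This proves the claim. So the construction of the weight filtration applies to $K$. It ends with an object whose restriction to $F$ vanishes, and the claim shows that this object is zero.
\end{proof}

\begin{proposition}\label{forget}
For $\omega\gg0$, $D_T(V)$ has a $\lambda$-stability condition $(Z_F\circ\iota^*,\cP_V)$ with \textup{(H)}. The ratio $\|E\|/|Z(E)|$ is bounded on its semistable objects, and $d(\cP_V,\cP_V\otimes\cO(1))\le\eta_n$.
\end{proposition}

\begin{proof}
Let $g:[V/T]\to[V/T']$ be the natural map. We have $g_*g^*K=\bigoplus_{j\in\Z^n}K\tw j$, and these twists preserve $\cP_n$. Consider the t-structure on $Q_T(V)$ generated by $g^*\cP_n(>\theta)$. The functor $g_*$ is left t-exact by adjunction, and right t-exact by the formula for $g_*g^*$. We show that these t-structures form a scale on $D_T(V)$ to which Proposition \ref{straight} applies with $e=0$. The remaining assertions then follow, since $g_*$ preserves $h$ and $\phi^+$ and commutes with $\otimes\,\cO(1)$.

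\emph{Step 1. Approximation.}
Every $E\in D_T(V)$ is represented by a bounded complex of bundles $\pi^*W^i$, with $W^i$ equivariant on $F$. Indeed, a morphism between two such complexes becomes a chain map after we tensor its source with a Koszul resolution of $\cO_F$ by very negative line bundles. So the objects that are so represented are closed under mapping cones, and we can use the weight filtration.

After a shift, let $0\le i\le i_1$. The differential is a finite sum of $\Z^n$-homogeneous components, say of degrees $j$ with $|j|\le b$ in the maximum norm. Hence
$$E_\rho^i=\bigoplus_{|j|\le\rho+bi}\pi^*W^i\tw j\qquad(\rho=0,1,2,\dots)$$
defines subcomplexes $E_\rho\in D_{T'}(V)$ with union $g_*E$. Put $N_\rho=(2\rho+1)^n$. Only the component of degree zero of the differential survives on $F$. Therefore
$$\|E_\rho\|=N_\rho\|E\|+o(N_\rho),\qquad Z(E_\rho)=N_\rho Z(E)+o(N_\rho),\qquad\mathbf m(E_\rho)=O(N_\rho).$$
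By Lemma \ref{multi}(1) and Theorem \ref{input}(2), we have $\|\cdot\|\le C\,\mathbf m$ on $D_{T'}(V)$.

\emph{Step 2. The truncation $A=\tau_{>\theta}E$ is bounded coherent.}
Put $\mathbb H(K)=\bigoplus_i\Hom_F(G,\iota^*K[i])$. Then
$$\bigoplus_j\mathbb H(A)\tw j=\mathbb H(g_*A)=\operatorname*{colim}_\rho\,\mathbb H(\tau_{>\theta}E_\rho).$$
A subspace of $\mathbb H(A)$ of finite dimension $s$ lies in the image of $\mathbb H(\tau_{>\theta}E_k)$ for some $k$. For $|j|\le\rho$, the translate $E_k\tw j$ is contained in $E_{\rho+k}$. Hence
$$sN_\rho\le\|\tau_{>\theta}E_{\rho+k}\|\le C\,\mathbf m(E_{\rho+k}).$$
Letting $\rho\to\infty$, we get a bound for $s$ that does not depend on $k$. So $\|\iota^*A\|<\infty$. Also $h(A)<\infty$ by (H) for $g_*A$. Now Lemma \ref{coherent} applies. The weight filtration shows that the t-structures are bounded, so we have a scale on $D_T(V)$.

\emph{Step 3. The central charge.}
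Let $E\in\cD_{(\theta,\theta+1]}$. We claim that $\ell_\theta(H^i_\theta E_\rho)=o(N_\rho)$ for $i\ne0$.

Fix $k$. Since $H_\theta^i(g_*E)=0$, the map $H^i_\theta E_k\to H^i_\theta E_{k'}$ vanishes for some $k'$. In the cube of radius $\rho$, pack disjoint cubes of radius $k+bi_1$ in a grid, at distance at least $k'$ from the boundary. The direct sum of the corresponding translates of $E_k$ is a subcomplex of $E_\rho$, and its inclusion vanishes on $H^i_\theta$. So $H^i_\theta E_\rho$ embeds into $H^i_\theta$ of the quotient complex. This quotient has $O(N_\rho/k)+o(N_\rho)$ summands of the form $\pi^*W^{i'}\tw j$, where the first constant is independent of $k$. Since $k$ is arbitrary, the claim follows.

Only a fixed finite set of $i$ can occur. We conclude that
$$\operatorname{Im}\ee(-\theta)Z(E)=\lim_\rho\ell_\theta(E_\rho)/N_\rho\ \ge\ 0.$$
If $E\in\cD_{(a,a']}$ with $a'-a\le1/4$, this holds for all $\theta\in[a'-1,a]$. Hence $Z(E)$ is zero or has phase in $[a,a']$. Moreover
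$$\|E\|=\lim_\rho\frac{\|E_\rho\|}{N_\rho}\le C\lim_\rho\frac{\ell_a(E_\rho)+\ell_{a-1/2}(E_\rho)}{N_\rho}\le2C|Z(E)|.$$
These are the assumptions of Proposition \ref{straight} with $e=0$.
\end{proof}

\subsection{Proof of Theorem \ref{cone}}

Let $W'$ be $\Omega_{V/S}$ or one of the bundles $f^*W$. Its weight filtration has factors $\pi^*W'_r$ with $r\le-2\alpha$. Resolve $W'_r$ to the right by sums of line bundles $\cO(t)\tw m$ with $\lambda(m)=r$. Then $W'_r$ is a direct summand of a finite truncation of this resolution. These choices do not depend on $\omega$, and $\eta_n\to0$. So for $\omega\gg0$,
\begin{equation}\label{lower}
\phi^+(W'\otimes K)\le\phi^+(K)-\alpha\qquad\text{for all }K\in Q_T(V).
\end{equation}
We fix such an $\omega$ and check the assumption of Lemma \ref{descent}.

Let $I$ be the ideal of the diagonal in $V\times_SV$. The fiber of $f^*f_*K\to K$ is $\mathrm{pr}_{1*}(I\otimes\mathrm{pr}_2^*K)$. For each $k$, it is an extension of the objects $\Sym^j\Omega_{V/S}\otimes K$ with $1\le j<k$ and of $\mathrm{pr}_{1*}(I^k\otimes\mathrm{pr}_2^*K)$. Symmetric powers are direct summands of tensor powers, so the former have $\phi^+\le\phi^+(K)$ by \eqref{lower}. Locally on $F$, the ideal $I^k$ is free over $\cO_V$ on monomials of weight $\le-2k\alpha$. So the last object has $h\le h(K)-2k\alpha$. By (H), it has $\phi^+\le\phi^+(K)$ for $k\gg0$.

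Thus $\cP_V$ descends to $S$. Item (3) follows from \eqref{lower}, and (1) follows from Theorem \ref{input}(1). The inequality in (2) follows from Proposition \ref{forget}.

Finally, let $E\in\cP_V(\phi)$. By (H) and the Koszul resolution of $\cO_F$, the heights of $\iota^*E$ are $\le\phi+c+n$. Let $H=H^i((\iota^*E)_r)$ be the top cohomology sheaf in some weight. The map $E\to\iota_*H[-i]$ is nonzero, so (H) gives $r-i\ge\phi-c$. This proves the closeness in (2). \qed

\section{Main theorem}

\begin{theorem}\label{main}
Let $X$ be a smooth projective $T$-variety, and let $\lambda\in\Hom(M,\R)$. Then $D_T(X)$ has a $\lambda$-stability condition such that, for some constants $C,c$:
\begin{enumerate}
\item $Z$ is a linear combination of functions $\chi_\lambda(X,B\otimes-)$ with $B\in D_T(X)$;
\item every semistable $E$ of phase $\phi$ is $c$-close to $\phi$ and satisfies $\|E\|\le C|Z(E)|$.
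\end{enumerate}
\end{theorem}

We use the notation of \S\ref{strata}. We prove the same statement for the subcategory $\cD$ of objects supported on $X_j$, by induction on $j$. Let $\cN\subset\cD$ be the subcategory of objects supported on $X_{j-1}$. It is zero for $j=1$. We write $Z_\cN$ and $\cN(I)$ for the stability condition on $\cN$ given by induction. By (1), $Z_\cN$ is defined on all of $D_T(X)$ and is bounded by a multiple of $\|\cdot\|$.

Put $U=X\setminus X_{j-1}$, $S=S_j$ and $F=F_j$, and let $u:S\to U$ be the closed embedding. Let $(Z_S,\cP_S)$ and $\alpha$ be given by Theorem \ref{cone}, applied to the bundles $\bigwedge^kN_{S/X}$ with $k\ge1$. All constants below are independent of $\theta$.

\subsection{Construction of the scale}

Choose $T$-eigenvectors in $H^0(X,L)$ of weights $\ge l_j$ with common zero set $X_{j-1}$. Let $K_t$ be the Koszul complex of their $t$-th powers, and define $J_t$ by the triangle $J_t\to\cO_X\to K_t$. Then $J_t|_U=\cO_U$. On $F_1,\dots,F_{j-1}$, the heights of the terms of $J_t$ tend to $+\infty$ with $t$. By Lemma \ref{estimate}(1), for each $c$ there is $t$ such that
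\begin{equation}\label{far}
\Hom(J_t\otimes E,\cN(\le\theta))=0=\Hom(\cN(>\theta),J_t^\vee\otimes E)
\end{equation}
whenever $E$ is $c$-close to $\theta$. For such $E$ and $t$, put
$$p_\theta E=\tau_{>\theta}(K_t^\vee\otimes E),\qquad q_\theta E=\tau_{\le\theta}(K_t\otimes E),$$
where we truncate in $\cN$. There are natural maps $p_\theta E\to E\to q_\theta E$.

\begin{lemma}\label{relative}
\begin{enumerate}
\item The mapping cone of $p_\theta E\to E$ is right orthogonal to $\cN(>\theta)$. The fiber of $E\to q_\theta E$ is left orthogonal to $\cN(\le\theta)$.
\item If $E$ is $c$-close to $\theta$, then $p_\theta E$ and $q_\theta E$ are $c'$-close to $\theta$, and both $\mathbf m$ and $\|\cdot\|$ are at most $C\|E\|$ on them. Here $c',C$ depend only on $c$.
\item Suppose that $\Hom(\cN(>\theta),E')=0$. Then the map $\Hom(E,E')\to\Hom(E|_U,E'|_U)$ is injective if $\Hom(E,\cN(\le\theta))=0$, and bijective if $\Hom(E,\cN(\le\theta+1))=0$.
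\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{far}.

The functions $E\mapsto\mathbf m(K_t\otimes E)$ and $E\mapsto\mathbf m(K_t^\vee\otimes E)$ are gauges, so Lemma \ref{diagonal}(1) gives the bounds in (2). The heights of $K_t\otimes E$ and $K_t^\vee\otimes E$ are at bounded distance from $\theta$. By Lemma \ref{estimate}(1), so are their phases. Hence so are the heights of their truncations.

For (3), let $\Gamma E'=\operatorname{colim}_tK_t^\vee\otimes E'$ be the local cohomology along $X_{j-1}$. A morphism $E\to\Gamma E'$ factors through an object of $\cN$. If $\Hom(E,\cN(\le\theta))=0$, it factors through an object of $\cN(>\theta)$, and hence it vanishes. This gives injectivity. The same argument for $E'[1]$ gives surjectivity.
\end{proof}

We shall use the following consequence of \eqref{far}, Lemma \ref{estimate}(1) and Lemma \ref{relative}(3).
\begin{itemize}
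\item[$(*)$] If $E$ and $E'$ are $c$-close to $\theta$, then every morphism $E|_U\to E'|_U$ extends to a morphism $J_t\otimes E\to E'$, for all $t$ above a bound that depends only on $c$.
\end{itemize}

Let $\mathcal Q\subset D_T(U)$ consist of the objects supported on $S$. They are iterated extensions of objects $u_*A$. By $(*)$, they all extend to objects of $\cD$.

\begin{lemma}\label{quotient}
The extension closures $\mathcal Q_{>\theta}$ of $u_*\cP_S(>\theta)$ form a scale on $\mathcal Q$. If $b-a\le\alpha$, then every object of $\mathcal Q_{(a,b]}$ has the form $u_*A$ with $A\in\cP_S(a,b]$.
\end{lemma}

\begin{proof}
The right orthogonal of $\mathcal Q_{>\theta}$ consists of the $E$ with $u^!E\in\cP_S(\le\theta)$. The object $u^!u_*A$ is filtered by the $A\otimes\bigwedge^kN_{S/X}[-k]$. Suppose that $u^!E\in\cP_S(\le b)$ and $b-\alpha\le a<b$, and put $A=\tau_{>a}u^!E$. By Theorem \ref{cone}(3), the mapping cone $E'$ of $u_*A\to E$ has $u^!E'\in\cP_S(\le a)$. Repeating this step gives all truncations. The t-structures are bounded, since $u_*\cP_S(a,b]\subset\mathcal Q_{(a,b]}$. If $E\in\mathcal Q_{(a,b]}$, then $E'\in\mathcal Q_{>a}\cap\mathcal Q_{\le a}=0$.
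\end{proof}

\begin{proposition}
The following subcategories define a scale on $\cD$:
\begin{align*}
\cD_{>\theta}&=\{E:\ E|_U\in\mathcal Q_{>\theta},\ \Hom(E,\cN(\le\theta))=0\},\\
\cD_{\le\theta}&=\{E:\ E|_U\in\mathcal Q_{\le\theta},\ \Hom(\cN(>\theta),E)=0\}.
\end{align*}
\end{proposition}

\begin{proof}
Orthogonality follows from Lemma \ref{relative}(3), and boundedness from Lemma \ref{estimate}(1). Given $E$, let $E'\in\cD$ extend $\tau_{>\theta}(E|_U)$. For $t\gg0$ we have $J_t\otimes E'\in\cD_{>\theta}$, and the truncation map extends to $J_t\otimes E'\to E$. Let $E_1$ be its mapping cone, and let $E_2$ be that of $p_\theta E_1\to E_1$. Then $E_2\in\cD_{\le\theta}$. The fiber of $E\to E_2$ is an extension of $J_t\otimes E'$ and $p_\theta E_1$, so it lies in $\cD_{>\theta}$.
\end{proof}

\subsection{Extensions of bounded size}

\begin{proposition}\label{extension}
There are constants $c,C$ with the following property. For every $A\in\cP_S(\theta-1,\theta]$, the object $u_*A$ has an extension $\tilde A\in\cD$ that is $c$-close to $\theta$ and satisfies
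\begin{equation}\label{minimal}
\|\tilde A\|\le C\|A\|,\qquad\Hom(\cN(>\theta),\tilde A)=0=\Hom(\tilde A,\cN(\le\theta+1)).
\end{equation}
\end{proposition}

\begin{proof}
Here ``close'' means $c$-close to $\theta$ for a constant independent of $A$ and $\theta$. By Theorem \ref{cone}(2), $A$ is close. Apply Lemma \ref{diagonal} to $S$. Then $A$ is a direct summand of the last term of a sequence $0=Y_{-1}\to Y_0\to\dots\to Y_k$ with mapping cones $H_i\otimes B_i[i]$, where $H_i=H^*(S,A_i\otimes A)$.

We claim that any morphism from a close object $A'$ to $Y_i$ factors through an iterated extension of objects $H'_l\otimes B_l[l]$ with $l\le i$. Here $H'_l$ is the part of $H_l$ of height $\ge\theta-c_l$, for suitable constants $c_l$.

Indeed, Lemma \ref{estimate}(1) shows that $A'\to H_i\otimes B_i[i]$ lands in such a direct summand $P=H_i'\otimes B_i[i]$. So our morphism lifts to the extension of $P$ by $Y_{i-1}$. The fiber $A''$ of $A'\to P$ is close and maps to $Y_{i-1}$. By induction, this map factors through an iterated extension $Y''$ of the required kind. The pushout of $A'\leftarrow A''\to Y''$ is an extension of $P$ by $Y''$, and our morphism factors through it. This proves the claim.

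Thus $A$ is a direct summand of an iterated extension $Y$ of the $k+1$ objects $H'_i\otimes B_i[i]$. By Lemma \ref{estimate}(2), these objects are close and $\dim H'_i\le C\|A\|$. Fix extensions $\tilde B_i\in\cD$ of the $u_*B_i$. Using $(*)$ exactly $k$ times, we extend $u_*Y$ to an iterated extension $\tilde Y$ of objects $J_{t_i}\otimes H_i'\otimes\tilde B_i[i]$, with fixed $t_i$. Then $\tilde Y$ is close and $\|\tilde Y\|\le C\|A\|$.

Let $\tilde Y_1$ be the fiber of $\tilde Y\to q_{\theta+1}\tilde Y$, and let $\tilde Y_2$ be the mapping cone of $p_\theta\tilde Y_1\to\tilde Y_1$. Note that $p_\theta\tilde Y_1[1]\in\cN(>\theta+1)$. By Lemma \ref{relative}, $\tilde Y_2$ is close and has the properties \eqref{minimal}. By part (3) of that lemma, $\operatorname{End}\tilde Y_2=\operatorname{End}u_*Y$. So the direct summand $u_*A$ of $u_*Y$ extends to a direct summand $\tilde A$ of $\tilde Y_2$, which inherits all these properties.
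\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first extend $Z_S$ to $X$. Write $Z_S=\sum_tz_t\,\chi_\lambda(F,\cO(t)\otimes\iota^*-)$. Pull $\cO(t)$ back to $S_j^-$, and extend it to an equivariant coherent sheaf $G_t$ on $X$ supported on $X_j^-$. Put
$$Z^0=\sum_tz_t\,\chi_\lambda(X,G_t\otimes-).$$
By \S\ref{strata}, $Z^0$ vanishes on $\cN$. If $E\in\cD$ and $E|_U=u_*A$, then $Z^0(E)=Z_S(A)$, since $S$ and $S_j^-$ meet transversally along $F$. We shall take $Z=Z_\cN+RZ^0$ with $R\gg0$.

Put $\delta=\min(\alpha,1/20)$, and let $E\in\cD_{(a,b]}$ with $b-a\le\delta$. By Lemma \ref{quotient}, $E|_U=u_*A$ with $A\in\cP_S(a,b]$. Let $\tilde A$ be given by Proposition \ref{extension} for $\theta=b$. By Lemma \ref{relative}(3), the identity of $u_*A$ extends, and we get a triangle
$$\tilde A\to E\to B,\qquad B\in\cN(a,b+1].$$
The range of phases of $B$ follows from the orthogonality properties of $E$ and $\tilde A$. In particular, $E$ is $c$-close to $b$ for a uniform $c$.

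Next we bound the part of $B$ of large phase. Put $\theta=b+\delta$. Both $\tau_{>\theta}B$ and $p_\theta(\tilde A[1])$ lie in the heart $\cN(\theta,\theta+1]$. On this heart they represent $\Hom(-,B)$ and $\Hom(-,\tilde A[1])$. Since $\Hom(\cN(>\theta),E)=0$, the first object is a subobject of the second. By Lemma \ref{relative}(2),
$$\ell_\theta(\tau_{>\theta}B)\le\mathbf m(p_\theta(\tilde A[1]))\le C\|A\|.$$
A Harder--Narasimhan factor of $B$ with phase in $(b+2\delta,b+1]$ contributes at least $\sin\pi\delta$ times its mass to the left side. So $\tau_{>b+2\delta}B$ has mass $O(\|A\|)$. Also $\|A\|=O(|Z_S(A)|)$ by Theorem \ref{cone}(2). Putting $B'=\tau_{\le b+2\delta}B$, we obtain
\begin{gather*}
|Z(E)-RZ_S(A)-Z_\cN(B')|\le C_1|Z_S(A)|,\\
\|E\|\le C_1\bigl(|Z_S(A)|+|Z_\cN(B')|\bigr),
\end{gather*}
where $C_1$ is independent of $E$, $a$, $b$ and $R$.

Choose $R\ge2C_1/\sin\pi\delta$. Then $Z(E)-Z_\cN(B')$ has modulus at least $R|Z_S(A)|/2$, and it is zero or has phase in $[a-\delta,b+\delta]$. The number $Z_\cN(B')$ is zero or has phase in $[a,b+2\delta]$. Hence, for $E\ne0$, the number $Z(E)$ has phase in $[a-2\delta,b+2\delta]$, and $\|E\|/|Z(E)|$ is uniformly bounded.

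Proposition \ref{straight} with $e=2\delta$ now gives a $\lambda$-stability condition on $\cD$, with the inequality in (2). A semistable object of phase $\phi$ lies in $\cD_{(\phi-1,\phi+1]}$. So it is an extension of objects of the kind just considered, and it is uniformly close to $\phi$. This completes the induction. \qed

\section{Consequences of the main theorem}

\subsection{The support property}

For $A,E\in D_T(X)$ and $m\in M$, let $\chi(A,E)_m$ be the multiplicity of the character $m$ in the Euler characteristic of $R\Hom_X(A,E)$.

\begin{corollary}\label{support}
Let $(Z,\cP)$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\cP(I)$ has finite length for every interval $I$ of length less than $1$.
\item For every $A\in D_T(X)$ there is $C_A$ such that $\sum_m|\chi(A,E)_m|\le C_A|Z(E)|$ for all semistable $E$.
\item Let $Z'$ be a linear combination of functions $\chi_\lambda(X,B\otimes-)$. For all small $\epsilon\in\mathbb C$, the function $Z+\epsilon Z'$ is the central charge of a $\lambda$-stability condition.
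\item If $\lambda$ is rational, then $(Z,\cP)$ has the usual support property with respect to a lattice of finite rank.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) holds because $|Z|\ge1/C$ on nonzero semistable objects. For any $A\in D^b(X)$, the sum $\sum_i\dim\Hom_X(A,E[i])$ is bounded by a multiple of $\|E\|$. This gives (2), as well as the inequality stated in the introduction. Item (3) follows from (2) and Proposition \ref{straight}.

For (4), the subgroup $M'=\lambda^{-1}(2\Z)$ has finite index in $M$. Consider the integers $\sum_{m\in m_0+M'}\chi(B^\vee,E)_m$, where $m_0\in M/M'$ and $B$ runs over the finitely many objects occurring in $Z$. They define a homomorphism to a lattice of finite rank through which $Z$ factors. Item (2) is the support property for this lattice.
\end{proof}

\subsection{Graded modules}

Theorem \ref{cone} concerns non-proper varieties, with no condition on the supports of objects. We record its simplest case.

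\begin{corollary}
Let $S$ be the total space of a nonzero vector bundle on a smooth projective variety. Let $\Gm$ act on $S$ so that the fiberwise linear functions have character $-1$, and put $s=\lambda(1)$. Then $D_{\Gm}(S)$ has a locally finite $\lambda$-stability condition for every $s>0$, and has none for $s<0$.

In particular, the bounded derived category of finitely generated graded modules over $\mathbb C[x_1,\dots,x_n]$ has a stability condition of Gepner type for every $s>0$. Its central charge is the numerator of the Hilbert series, evaluated at $\ee(-s)$.
\end{corollary}

\begin{proof}
For $s>0$, apply Theorem \ref{cone}. If the base is a point, item (1) of that theorem gives the stated central charge up to a scalar, which we remove by rescaling and rotating. Suppose that $s<0$, and let $\mathbb A^1\subset S$ be a line through the origin of a fiber. Powers of its coordinate give nonzero morphisms $\cO_{\mathbb A^1}\to\cO_{\mathbb A^1}\tw k$ for all $k\ge0$. For a $\lambda$-stability condition, the phases of the targets would tend to $-\infty$, which is impossible.
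\end{proof}

\end{document}
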